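\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\sR}{\mathsf R}
\newcommand{\sh}{\mathsf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}

\begin{document}

\title{Legendre-type transformations without semisimplicity}
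\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be an invertible flat vector field on a Frobenius manifold $M$, and let $S_b(M)$ be the corresponding Legendre-type transformation. For semisimple $M$ and homogeneous $b$, D.~Yang identified the monodromy data of $S_b(M)$ with those of $M$, and the topological partition function of $S_b(M)$ with a partition function of $M$. We remove semisimplicity from both results, and we prove the converse of the first. For the second, we show that $S_b$ lifts to every cohomological field theory with unit. The lift is rational in $b$, and we find the optimal bound for the order of its poles. This proves, for all smooth projective varieties, the rationality of the ancestor potential predicted by Coates and Iritani. A main step is an all-genus splitting theorem for theories whose Frobenius algebra is a product.
\end{abstract}
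\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Frobenius manifold} \cite{Du96} is a complex manifold $M$ whose tangent spaces are Frobenius algebras, with a flat metric $\eta$, a flat unity $e$ and an Euler vector field $E$. In flat coordinates $v=(v^1,\dots,v^N)$ the structure constants are the third derivatives of a potential $F$. We use these coordinates to identify all tangent spaces with $\CC^N$.

Let $b$ be a flat vector field that is invertible for the multiplication. Dubrovin's \emph{Legendre-type transformation} $S_b(M)$ keeps the multiplication and replaces the metric by $\eta(b\cdot X,b\cdot Y)$. Its flat coordinates and its potential are given by
\[
\hat v_\alpha=\p_b\p_\alpha F,\qquad
\frac{\p^2\hat F}{\p\hat v^\alpha\p\hat v^\beta}=\frac{\p^2F}{\p v^\alpha\p v^\beta}.
\]
For $b=\p/\p v^\kappa$ it is written $S_\kappa(M)$.

Yang \cite[Theorems 1, 2]{Y} proved that $M$ and $S_\kappa(M)$ have the same monodromy data at the Fuchsian point of the Dubrovin connection and, if $M$ is semisimple, the same Stokes and central connection matrices. For semisimple $M$ he deduced that the $\kappa$th partition function of $M$ is the topological partition function of $S_\kappa(M)$ \cite[Theorem 6]{Y}. The corresponding relation between integrable hierarchies was studied by Liu, Wang and Zhang \cite{LWZ}. Liu, Qu and Zhang \cite{LQZ} extended it to the non-flat Legendre fields of Strachan and Stedman \cite{SS}. In higher genus all these results assume semisimplicity, which is what allows one to solve the loop equation \cite{DZ} or to use Givental's formula \cite{Gi}.

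This paper removes that assumption. For the monodromy data, the invariance follows quickly from Yang's computation once the data at the irregular point are defined in general. We add the converse: a map that preserves the monodromy data at every point is a Legendre-type transformation (Theorem~\ref{mono}).

The higher genus statement is harder. A non-semisimple Frobenius manifold does not determine a higher genus theory, so one starts from a cohomological field theory (CohFT) $\Omega$. The natural candidate for its transform is
\begin{equation}\label{series}
\Omega^b_{g,n}(u)=\sum_{m\ge0}\frac1{m!}\,\pi_*\bigl(\psi_{n+1}\cdots\psi_{n+m}\,\Omega_{g,n+m}(u,e-b,\dots,e-b)\bigr).
\end{equation}
This is only a formal series in $e-b$, and a priori it cannot be evaluated at $b=\p/\p v^\kappa$. Our main result, Theorem~\ref{main}, is that for every CohFT with unit
\begin{equation}\label{bound}
\det(b\,\cdot)^{\,2g-2+n+\lfloor k/2\rfloor}\;\Omega^b_{g,n}\big|_{H^k(\Mb_{g,n})}\quad\text{is a polynomial in }b.
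\end{equation}
The exponent is optimal for all $g,n$ and all even $k\le 2\dim\Mb_{g,n}$. It follows that $\Omega^b$ is a CohFT with unit $b$ for every invertible $b$, and that Yang's identity of partition functions holds for every CohFT with unit (Corollary~\ref{partition}). The underlying identity of free energies holds for non-flat Legendre fields as well (Theorem~\ref{free}).

Coates and Iritani \cite[Remark 3.10]{CI} suggested that the total ancestor potential of any smooth projective variety is rational, with the determinant of quantum multiplication as discriminant. They proved this for semisimple quantum cohomology \cite[Theorem 6.4]{CI}. Integrating \eqref{bound} against $\psi$-classes proves it in general, with their exponent (Corollary~\ref{rational}).

The proof of \eqref{bound} has two parts. We first show that a splitting of the Frobenius algebra extends to the whole CohFT after the action of an $R$-matrix (Theorem~\ref{split}). For semisimple algebras this is contained in Teleman's classification \cite{Te}. We then show that for a local algebra the nilpotent part of $b$ enters \eqref{series} only to an explicitly bounded order. Both parts use moduli spaces of curves with light marked points \cite{Has,LM} and the boundary induction of Arbarello and Cornalba \cite{AC}. The second part is close in spirit to Tosteson's finiteness theorem \cite{To}.

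Section~\ref{secmono} treats the monodromy data. Sections~\ref{secreview} and~\ref{seclight} collect what we need about CohFTs and light points. The main theorem is proved in Sections~\ref{secsplit} and~\ref{secmain}, and applied in Sections~\ref{secapp1} and~\ref{secapp2}.

\section{Monodromy data for $S_b(M)$}\label{secmono}

We work on a connected flat chart of $M$, with the conventions of \cite{Y}. A \emph{calibration} is a matrix function $\Theta(v;z)=I+\Theta_1z+\Theta_2z^2+\cdots$, entire in $z$, such that
\begin{equation}\label{calib}
d\Theta=z\,(dv\,\cdot)\,\Theta,\qquad \Theta^*(v;-z)\,\Theta(v;z)=I,\qquad \Theta_1e=v .
\end{equation}
Here $*$ is the adjoint for $\eta$. In this section we also require that $\mathcal Y_0=\Theta z^\mu z^R$ solve
\begin{equation}\label{ode}
\frac{dy}{dz}=\Bigl(\U+\frac\mu z\Bigr)y,\qquad \U=E\,\cdot,
\end{equation}
where $\mu,R$ are the monodromy data at $z=0$. The matrix $\mu$ is diagonalizable, and $e$ is one of its eigenvectors.

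\begin{known}[\cite{Du96}; {\cite[Section 3, Theorem 1 and its proof]{Y}}]\label{thmA}
Let $b$ be flat and invertible. In the coordinates $\hat v=\Theta_1b$, the manifold $S_b(M)$ has metric $\eta$, product $u\circ w=b^{-1}\cdot u\cdot w$ and unity $b$, and $\hat\Theta=\Theta$ satisfies \eqref{calib} for $S_b(M)$. If $b$ is an eigenvector of $\mu$, then $E$ is an Euler vector field for $S_b(M)$, and $\hat\U=\U$, $\hat\mu=\mu$, $\hat R=R$.
\end{known}

We recall the description of the point $z=\infty$ for an arbitrary $\U$; see \cite{BJL} and \cite[Chapters 7, 8]{PS}. The system \eqref{ode} has a formal fundamental solution $\Phi z^Le^Q$. Here $\Phi\in GL_N(\CC(\!(z^{-1})\!))$, the matrix $L$ is constant, and $Q$ is diagonal and polynomial in a root of $z$. For directions $\phi\in\mathbb R$ outside a discrete set determined by $Q$, the series $\Phi$ has a multisum $\Phi_\phi$, and $Y_\phi=\Phi_\phi z^Le^Q$ solves \eqref{ode}. Each $\Phi_\phi^{\pm1}$ is asymptotic to $\Phi^{\pm1}$ on a sector, and these sectors cover all directions. The \emph{Stokes matrices} are the matrices $Y_\phi^{-1}Y_{\phi'}$, and the \emph{central connection matrices} are $C_\phi=\mathcal Y_0^{-1}Y_\phi$.

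We say that two calibrated Frobenius manifolds \emph{have the same monodromy data} at two given points if their matrices $\eta,\mu,R$ agree and their formal solutions can be chosen so that
\[
L'=L,\qquad Q'=Q,\qquad \Phi'\Phi^{-1}\in GL_N(\CC[[z^{-1}]]),\qquad C'_\phi=C_\phi\ \text{ for all }\phi .
\]
The Stokes matrices then agree too. If $\U$ has distinct eigenvalues $u_i$, one can take $L=0$ and $Q=z\,{\rm diag}(u_i)$, and one recovers the data used in \cite{Du99,Y}.

\begin{theorem}\label{mono}
Let $f:M\to M'$ be a biholomorphism of calibrated Frobenius manifolds, not necessarily semisimple. The following are equivalent.
\begin{itemize}
\item[(i)] For every $p\in M$, the monodromy data of $M$ at $p$ and of $M'$ at $f(p)$ are the same.
\item[(ii)] For some invertible flat eigenvector $b$ of $\mu$, the map $f$ identifies $S_b(M)$, with its coordinates $\hat v$ and calibration $\hat\Theta$, with $M'$.
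\end{itemize}
\end{theorem}

\begin{proof}
Under (ii), Theorem~\ref{thmA} shows that the two systems \eqref{ode} and their solutions $\mathcal Y_0$ coincide. Choosing the same formal solution gives (i).

Assume (i) and fix $p$. For every non-singular direction $\phi$ we have
\[
\Phi'_\phi\Phi_\phi^{-1}=Y'_\phi Y_\phi^{-1}=\mathcal Y_0'\mathcal Y_0^{-1}=\Theta'\Theta^{-1}.
\]
The right-hand side is entire in $z$ and equals $I$ at $z=0$. The left-hand side is asymptotic to a power series in $z^{-1}$, so $\Theta'\Theta^{-1}$ is bounded. By Liouville's theorem $f^*\Theta'=\Theta$, and therefore $f^*\U'=\U$.

Let $b\in\CC^N$ be the coordinate vector of the unity of $M'$. It is an eigenvector of $\mu'=\mu$. By \eqref{calib} we have $f^*v'=\Theta_1b$, so $f_*X=b\cdot X$. Since $f_*$ is invertible, so is $b$. The metric of $M'$ pulls back to $\eta(b\cdot X,b\cdot Y)$. Differentiating $f^*\Theta_1'=\Theta_1$ gives $(b\cdot X)\circ w=X\cdot w$ for the product $\circ$ of $M'$, which is thus the product of $S_b(M)$. Finally, $E'=\U'b=E\cdot b=f_*E$.
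\end{proof}

\begin{example}
In the semisimple case the data at one point already determine the possible germs \cite{Du99}. In general they do not. Take
\[
F=\tfrac12(v^1)^2v^4+v^1v^2v^3+c\,(v^2)^3,\qquad E=v^1\p_1-v^3\p_3-2v^4\p_4,\qquad \Theta=\exp(z\,v\,\cdot).
\]
At $v=0$ we have $\U=0$ and $\mathcal Y_0=z^\mu$ for every $c$. The cube of the maximal ideal of the tangent algebra vanishes only for $c=0$. So the manifolds with $c=0$ and $c=1$ are not related by a Legendre-type transformation.
\end{example}

\section{Cohomological field theories: a short review}\label{secreview}

From now on no Euler vector field is needed. Let $K$ be a field of characteristic zero. Let $V=V^+\oplus V^-$ be a finite-dimensional super vector space over $K$, with an even non-degenerate supersymmetric form $\eta$. Signs follow the Koszul rule and are suppressed. Forgetful maps are denoted by $\pi$, and we put $\chi=2g-2+n$.

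A \emph{CohFT} \cite{KM94} is a system of even $S_n$-equivariant maps $\Omega_{g,n}:V^{\otimes n}\to H^*(\Mb_{g,n};K)$, for $\chi>0$, satisfying the \emph{splitting axiom}: the pull-back under a gluing map is obtained by inserting $\eta^{-1}$ at the node. It defines a product by $\eta(u_1\cdot u_2,u_3)=\Omega_{0,3}(u_1,u_2,u_3)$. A \emph{vacuum} \cite{Te,GZ} is a series $\be(z)\in V^+[[z]]$ such that $\be(0)$ is a unity for this product and
\[
\Omega_{g,n+1}(u,\be(\psi_{n+1}))=\pi^*\Omega_{g,n}(u),\qquad u=(u_1,\dots,u_n).
\]
A constant vacuum $e$ is called a \emph{unit}. The degree zero part of $\Omega$ is then
\begin{equation}\label{tft}
\omega_{g,n}(u)=\eta(\sh^g\cdot u_1\cdots u_n,e),\qquad\text{where }\ \eta(\sh,w)=\str(w\,\cdot).
\end{equation}

We use three operations, for which we refer to \cite[Sections 1, 2]{PPZ}. The \emph{shift} by a formal variable $v$ and the \emph{translation} by an even series $T\in z^2V[[z]]$ are
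\begin{align*}
\Omega_{v;g,n}(u)&=\sum_{m\ge0}\frac1{m!}\pi_*\Omega_{g,n+m}(u,v,\dots,v),\\
(T\Omega)_{g,n}(u)&=\sum_{m\ge0}\frac1{m!}\pi_*\Omega_{g,n+m}\bigl(u,T(\psi_{n+1}),\dots,T(\psi_{n+m})\bigr).
\end{align*}
An \emph{$R$-matrix} is an even series $\sR\in I+z\,{\rm End}(V)[[z]]$ with $\sR(z)\sR^*(-z)=I$. The class $(\sR\Omega)_{g,n}$ is a sum over stable graphs, weighted by $1/|{\rm Aut}|$. One places $\Omega$ at the vertices, $\sR^{-1}(\psi)$ at the legs, and
$\bigl(\eta^{-1}-\sR^{-1}(\psi')\eta^{-1}\sR^{-1}(\psi'')^t\bigr)/(\psi'+\psi'')$
at the edges. All three operations produce CohFTs, and the shift preserves a unit. The formula
\[
\sR.\Omega=\sR(T_\sR\Omega),\qquad T_\sR=z\,(e-\sR^{-1}e),
\]
defines a group action on CohFTs with unit $e$, which does not change the product.

We also need translations with a linear term. We take its coefficient to be a formal variable, so that $T\Omega$ is a formal power series. For $\gamma=\gamma_0+\gamma_1z+\cdots$ with $e-\gamma_0$ formal, put
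\[
\Omega^\gamma=T\Omega,\qquad \Omega_v^\gamma=T(\Omega_v),\qquad T=z\,(e-\gamma).
\]
For constant $\gamma=b$ this is the series \eqref{series}.

\begin{lemma}\label{transl}
Let $\Omega$ be a CohFT, and let $T,T'\in zV[[z]]$ be even, with formal linear terms.
\begin{itemize}
\item[(a)] $T\Omega$ is a CohFT, $T(T'\Omega)=(T+T')\Omega$, and $T(\sR\Omega)=\sR\bigl((\sR^{-1}T)\Omega\bigr)$.
\item[(b)] If $\Omega$ has unit $e$, then $\Omega^\gamma$ has product $\gamma_0^{-1}\cdot u_1\cdot u_2$ and vacuum $\gamma$.
\item[(c)] In that case, with the product of $\Omega_v$ on the right-hand side,
\begin{equation}\label{var}
d\,\Omega^\gamma_{v;g,n}(u)=\pi_*\Omega^\gamma_{v;g,n+1}\bigl(u,\ dv\cdot\gamma(\psi)-\psi\,d\gamma(\psi)\bigr),\qquad \psi=\psi_{n+1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi_\bullet$ forget a point $\bullet$, and let $D_{j\bullet}$ be the divisor where it meets the point $j$. Then $\psi_\bullet D_{j\bullet}=0$, and $\psi_j^k=\pi_\bullet^*\psi_j^k+D_{j\bullet}\pi_\bullet^*\psi_j^{k-1}$ for $k\ge1$. This has two consequences. First, if every forgotten point carries a factor $\psi$, then the other $\psi$-classes may be replaced by their pull-backs. Second, since the $D_{j\bullet}$ are disjoint,
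\begin{equation}\label{compare}
\bigotimes_jT(\psi_j)=\pi_\bullet^*\bigotimes_jT(\psi_j)+\sum_jD_{j\bullet}\,\pi_\bullet^*\Bigl(\frac{T(\psi_j)}{\psi_j}\otimes\bigotimes_{i\ne j}T(\psi_i)\Bigr).
\end{equation}

(a) The splitting axiom follows by distributing the new points among the components. Additivity follows from the first consequence. In the graph sum for $T(\sR\Omega)$, consider a genus zero vertex with $r$ new legs and at most two other half-edges. Its moduli space has dimension less than $r$, and it carries at least $r$ factors $\psi$, so it contributes zero. The remaining graphs are stable graphs of type $(g,n)$ with new legs attached, each carrying $\sR^{-1}T$. By the first consequence they sum to $\sR((\sR^{-1}T)\Omega)$.

(b) Only $\omega$ and the linear term of $T$ contribute to $(T\Omega)_{0,3}$. The product formula follows from $\int_{\Mb_{0,m+3}}\psi_4\cdots\psi_{m+3}=m!$ and $\sum_m(e-\gamma_0)^m=\gamma_0^{-1}$. Now place $e$ at $\bullet$ and use \eqref{compare}. This gives
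\[
(T\Omega)(u,e)=\pi^*(T\Omega)(u)+(T\Omega)(u,T(\psi)/\psi),
\]
which is the vacuum identity for $\gamma=e-T/z$.

(c) We have $\p_w\Omega_v=\pi_{\bullet*}\Omega_v(\dots,w)$. On $D_{j\bullet}$ the vectors at $j$ and $\bullet$ are multiplied. So \eqref{compare} gives $\p_w(T\Omega_v)(u)=\pi_*(T\Omega_v)(u,\,w-w\cdot T(\psi)/\psi)$. Varying $T$ contributes $\pi_*(T\Omega_v)(u,dT(\psi))$.
\end{proof}

\section{Curves with light marked points}\label{seclight}

Let $\Mb_{g,n|m}$ be Hassett's moduli space \cite{Has} of curves with $n\ge1$ \emph{heavy} points of weight $1$ and $m$ \emph{light} points of very small weight. It is a smooth proper Deligne--Mumford stack, defined when $\chi\ge0$ and $\chi+m>0$. Light points may meet each other, but not the heavy points or the nodes. The locus of nodal curves is covered by gluing maps from spaces of the same kind, the branches at a node being heavy. Its complement is denoted by $\cM_{g,n|m}$.

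The reduction morphism $\rho:\Mb_{g,n+m}\to\Mb_{g,n|m}$ contracts the rational tails that carry only light points. For a set $I$ of at least two light points, let $D_I\subset\Mb_{g,n+m}$ be the divisor on which $I$ is the set of markings of a rational tail. Given a CohFT $\Omega$, put
\[
\Omega_{g,n|m}(u\,|\,w)=\rho_*\Omega_{g,n+m}(u,w).
\]
Following \cite{PZ}, we call a class \emph{minimal} if its pull-back under every gluing map vanishes.

\begin{known}\label{thmB}
{\rm(i)} {\rm(Deligne \cite[8.2.8]{De3}; cf.\ \cite{AC})} Let $\tilde D\to X$ be a morphism of smooth proper Deligne--Mumford stacks, with image $D$. The kernel of $H^*(X)\to H^*(X\setminus D)$ consists of the classes pushed forward from $\tilde D$. Dually, the kernel of $H^*(X)\to H^*(\tilde D)$ is the image of $H^*_c(X\setminus D)$.

{\rm(ii)} {\rm(Harer \cite{Har})} For $g,n\ge1$, the cohomology of $\cM_{g,n}$ with coefficients in any rational local system vanishes above degree $4g-4+n$.
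\end{known}

\begin{lemma}\label{light}
\begin{itemize}
\item[(a)] The classes $\Omega_{g,n|m}$ satisfy the splitting axiom.
\item[(b)] If $\alpha\in H^*(\Mb_{g,n+m})$ restricts to zero on every $D_I$, then $\alpha=\rho^*\rho_*\alpha$.
\item[(c)] Suppose that $H^k(\Mb_{g,n|m})$ contains a non-zero minimal class. If $g\ge1$, then $k\ge\chi+m$. If $g=0$, then $k=2(n+m-3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The contraction of light tails is an isomorphism, also in families, near each node of the contracted curve. Hence the pull-back under $\rho$ of a gluing map is the corresponding gluing map of $\Mb_{g,n+m}$, and the square is transverse. The claim follows by base change.

(b) The map $\rho$ is an isomorphism over the locus where the light points are distinct. So for any class $\beta$, the difference $\beta-\rho^*\rho_*\beta$ vanishes outside $\bigcup D_I$. By Theorem~\ref{thmB}(i) it is pushed forward from the $D_I$. Thus
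$\int(\alpha-\rho^*\rho_*\alpha)\beta=\int\alpha(\beta-\rho^*\rho_*\beta)=0$.

(c) Let $g\ge1$. The map $\cM_{g,n|m}\to\cM_{g,n}$ is a fibre bundle whose fibre is a product of $m$ open surfaces. By Theorem~\ref{thmB}(ii), $\cM_{g,n|m}$ has no cohomology above degree $4g-4+n+m$. By Poincar\'e duality, $H^k_c(\cM_{g,n|m})=0$ for $k<\chi+m$. Now apply Theorem~\ref{thmB}(i).

Let $g=0$. Then $\cM_{0,n|m}$ is Zariski open in an affine space. The image in its cohomology of the cohomology of a smooth compactification does not depend on the compactification \cite[3.2.17]{De2}. Using projective space, we see that this image vanishes in positive degrees. So every class of positive degree on $\Mb_{0,n|m}$ is pushed forward from the boundary. A minimal class pairs to zero with all such classes, and hence has top degree.
\end{proof}

\section{The splitting theorem}\label{secsplit}

Let $\Omega$ be a CohFT with unit $e$. Suppose that its algebra is a product $V=V'\oplus V''$, and write $e=e'+e''$. The two factors are orthogonal, so $\eta^{-1}\in V'^{\otimes2}\oplus V''^{\otimes2}$. In this section every argument of $\Omega$ lies in one of the factors. The letter $x$ stands for vectors of $V'$, and $y$ for vectors of $V''$. A class is \emph{mixed} if both kinds occur among its arguments.

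The first step is a form of the known formal decomposition of the Dubrovin connection; see \cite{Gi} for the semisimple case and, for example, \cite{HYZZ} in general. We prove the version that we need.

\begin{lemma}\label{genus0}
There is an $R$-matrix $\sR$ such that all mixed genus zero classes of $\sR.\Omega$ vanish.
\end{lemma}

\begin{proof}
Let $d\ge1$, and suppose that the mixed genus zero classes vanish in degrees below $2d$. For $d=1$ this holds by \eqref{tft}, as $\Mb_{0,n}$ has no odd cohomology. Write $\langle\cdots\rangle$ for the integral of $\Omega_{0,d+3}$. Define $r:V''\to V'$ by
\[
\eta(ry,x)=\langle y,x,e',\dots,e'\rangle ,
\]
and define $r:V'\to V''$ by the condition $r^*=(-1)^{d+1}r$.

The action of $\exp(rz^d)$ changes nothing in degrees below $2d$. In degree $2d$ it adds terms linear in $r$, with $\omega$ at all vertices. They come from one leg, one edge or one translation point. Consider their effect on $\langle y,x,e',\dots,e'\rangle$. The leg $y$ contributes $-\eta(ry,x)\int_{\Mb_{0,d+3}}\psi^d=-\eta(ry,x)$. In every other term the vertex carrying $y$ also carries a vector of $V'$, so the term is zero. After this action we may therefore assume that $\langle y,x,e',\dots,e'\rangle=0$.

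Let $w$ be a list of $d$ vectors. Integrate $\Omega_{0,d+4}(x_1,x_2,y_1,y_2,w)$ over the boundary relation $D(x_1x_2|y_1y_2)=D(x_1y_1|x_2y_2)$. Every term has a mixed vertex, and a mixed vertex of dimension below $d$ contributes zero. What remains is
\[
\langle x_1\cdot x_2,y_1,y_2,w\rangle+\langle x_1,x_2,y_1\cdot y_2,w\rangle=0 .
\]
Take first $x_2=e'$, and then $y_2=e''=e-e'$. Since $\langle e,\dots\rangle=0$, we obtain
\[
\langle x,y_1,y_2,w\rangle=-\langle x,e',y_1\cdot y_2,w\rangle,\qquad
\langle x_1,x_2,y,w\rangle=\langle x_1\cdot x_2,e',y,w\rangle .
\]
These rules reduce any mixed $\langle\cdots\rangle$ to $\pm\langle y,x,e',\dots,e'\rangle=0$.

The homology $H_{2d}(\Mb_{0,n})$ is spanned by strata \cite{Ke}. Each term of the integral of a mixed class over a stratum has a mixed vertex of dimension at most $d$. So the mixed classes now vanish in degree $2d$ too. The product of the successive $R$-matrices converges $z$-adically, and its limit is the required $\sR$.
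\end{proof}

The next proof adds many copies of $e'$ in order to reach a range of degrees where minimal classes vanish. It is inspired by the contractibility of the Ran space \cite[Section 3.4]{BD}.

\begin{prop}\label{allgenera}
If the mixed classes of $\Omega$ vanish in genus zero, then they vanish in every genus.
\end{prop}

\begin{proof}
Let $y=(y_1,\dots,y_n)$ and $x=(x_1,\dots,x_m)$, with $g,n\ge1$. We prove that $\Omega_{g,n+m}(y,x)=0$ for all $m\ge1$, by lexicographic induction on $(g,n)$.

\emph{Step 1: the class $\Omega_{g,n|m}(y|x)$ is minimal.} We use Lemma~\ref{light}(a). At a non-separating node we get a mixed class of genus $g-1$, which is zero. At a separating node every term has a mixed factor. In a non-zero term this factor must have genus $g$, so the other factor has genus zero and is not mixed. By stability the genus zero factor carries one of the $y_i$, so all its arguments lie in $V''$. It then has no light points, and so carries at least two of the $y_i$. The factor of genus $g$ is thus a mixed class with fewer than $n$ arguments in $V''$. It vanishes by induction.

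\emph{Step 2: $\Omega_{g,n|m}(y|x)=0$.} Let $\Delta\subset\Mb_{g,n|m+1}$ be the divisor where the first and last light points coincide. We claim that
\begin{equation}\label{descent}
\pi_*\bigl(\Delta\cdot\Omega_{g,n|m+1}(y\,|\,x,e')\bigr)=\Omega_{g,n|m}(y\,|\,x).
\end{equation}
The divisor $\rho^*\Delta$ is a combination of the $D_I$ with $I$ containing both points. The one with $|I|=2$ has coefficient $1$, and it contributes the right-hand side because $x_1\cdot e'=x_1$. If $|I|\ge3$, we may replace $e'$ by $e$ on the rational tail, since the difference is a mixed genus zero class. The class on the tail is then a pull-back under the map forgetting the last point, so its push-forward is zero. This proves \eqref{descent}.

The operation in \eqref{descent} preserves the cohomological degree $k$. By Step 1 and Lemma~\ref{light}(c), the degree $k$ component vanishes when $m>k$. By \eqref{descent} it vanishes for every $m\ge1$.

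\emph{Step 3.} Now use induction on $m$. On $D_I$, the rational tail forces the vector at the node to lie in $V'$. The other factor is then a mixed class with fewer arguments in $V'$, and so it is zero. By Lemma~\ref{light}(b) and Step 2, $\Omega_{g,n+m}(y,x)=\rho^*\Omega_{g,n|m}(y|x)=0$.
\end{proof}

\begin{theorem}\label{split}
Let $\Omega$ be a CohFT with unit whose algebra is a product $V'\oplus V''$. Then $\Omega=\sR.(\Omega'\oplus\Omega'')$ for an $R$-matrix $\sR$ and CohFTs with unit $\Omega'$ and $\Omega''$ on $V'$ and $V''$.
\end{theorem}

Here the direct sum has no mixed classes, and its class for $n=0$ is $\Omega'_{g,0}+\Omega''_{g,0}$.

\begin{proof}
By Lemma~\ref{genus0} and Proposition~\ref{allgenera} we may assume that all mixed classes vanish. For $n\ge1$, the restrictions $\Omega'$ and $\Omega''$ of $\Omega$ then satisfy the axioms, with units $e'$ and $e''$.

Let $g\ge2$ and $\alpha=\Omega_{g,1}(e')$. The two forgetful maps $\pi_1,\pi_2:\Mb_{g,2}\to\Mb_{g,1}$ satisfy $\pi_1^*\alpha=\Omega_{g,2}(e',e')=\pi_2^*\alpha$. Multiply by $\pi_2^*\psi$ and push forward along $\pi_1$. This gives $\alpha=\pi^*\Omega'_{g,0}$, where $\Omega'_{g,0}:=\pi_*(\psi\alpha)/(2g-2)$. Define $\Omega''_{g,0}$ in the same way. The identities required for $n=0$ follow from those for $n=1$, because pull-back under a forgetful map is injective.
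\end{proof}

\section{The Legendre-type transformations of a CohFT}\label{secmain}

\subsection{Nilpotent insertions}

\begin{prop}\label{nil}
Let $\Omega$ be a CohFT with unit such that the algebra $V^+$ is local. Let $0\ne\nu\in V^+$ satisfy $\nu^\ell=0$. Suppose that $\Omega_{g,n|m}(u\,|\,\nu,\dots,\nu)$ has a non-zero component of degree $k$, and that $j$ of the vectors $u_1,\dots,u_n$ equal $\nu$. Then, with $d=\lfloor k/2\rfloor$,
\begin{equation}\label{count}
m+j\le(\ell+1)\,d+(\ell-2)\,\chi+(\ell-1)(1-g).
\end{equation}
\end{prop}

\begin{proof}
A nilpotent operator has zero supertrace, so by \eqref{tft} the element $\sh$ annihilates every nilpotent element of $V^+$. In particular $\sh\cdot\nu=0$. Hence $\sh$ is not invertible, so it is nilpotent, and $\sh^2=0$. Therefore
\begin{equation}\label{piece}
\sh^h\cdot\nu^s\ne0\quad\Longrightarrow\quad s\le(\ell-1)(1-h).
\end{equation}

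Among the dual graphs of strata of $\Mb_{g,n|m}$ on which the degree $k$ component has non-zero pull-back, choose a graph $\Gamma$ with the most edges. The pull-back then lies in the tensor product of the spaces of minimal classes of the vertices. Fix a non-zero K\"unneth component. Let the vertex $i$ have type $(g_i,n_i|m_i)$ and carry degree $k_i$, and put $\chi_i=2g_i-2+n_i$ and $d_i=\lfloor k_i/2\rfloor$.

Call a vertex \emph{essential} if $k_i>0$. By Lemma~\ref{light}(c), the other vertices have type $(0,3|0)$ or $(0,2|1)$, so they carry $\omega_{0,3}$. Essential vertices have $d_i\ge1$. Indeed, $k_i=1$ would force the type $(1,1|0)$, and $H^1(\Mb_{1,1})=0$.

Regard $\Gamma$, with its heavy legs, as a topological space, and delete the essential vertices. Call the resulting connected components \emph{pieces}; a piece may be a single open edge or leg. Consider a piece with first Betti number $h$ that carries $s$ insertions of $\nu$, light or heavy. Contracting its tensors gives, up to raising indices, the form $\eta(\sh^h\cdot\nu^s\cdot w_1\cdots w_r,e)$ in its remaining ends. This form is non-zero, so \eqref{piece} applies.

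Below, sums over $i$ run over the essential vertices. The Euler characteristic of $\Gamma$ is
\[
1-g+\sum_ig_i=\sum_{\rm pieces}(1-h)+\sum_i(1-n_i).
\]
Each insertion of $\nu$ lies on a piece or is a light point of an essential vertex. Hence
\[
m+j\le(\ell-1)(1-g)+\sum_i\bigl(m_i+(\ell-1)(g_i+n_i-1)\bigr).
\]
The $i$th summand equals $(\ell-2)\chi_i+c_i$, where $c_i=m_i+\chi_i+(\ell-1)(1-g_i)$. By Lemma~\ref{light}(c),
\[
c_i=d_i+\ell\ \text{ if }g_i=0,\qquad c_i\le k_i\le3d_i\ \text{ if }g_i\ge1 .
\]
In both cases $c_i\le(\ell+1)d_i$, because $d_i\ge1$ and $\ell\ge2$. Finally $\sum_id_i\le d$ and $\sum_i\chi_i\le\chi$.
\end{proof}

\subsection{The main theorem}

Let $V^\times$ be the variety of invertible elements of $V^+$.

\begin{theorem}\label{main}
Let $\Omega$ be any CohFT with unit. Let $P$ be a polynomial on $V^+$ such that $P(b)\,b^{-1}$ is polynomial in $b$, for instance $P(b)=\det(b\,\cdot\,|_{V^+})$.
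\begin{itemize}
\item[(i)] The component of $P(b)^{\,2g-2+n+\lfloor k/2\rfloor}\,\Omega^b_{g,n}$ in $H^k(\Mb_{g,n})$ is a polynomial in $b$. In particular, \eqref{series} is the Taylor series at $e$ of a regular function on $V^\times$.
\item[(ii)] For every $b\in V^\times$, the value $\Omega^b$ of this function is a CohFT with metric $\eta$, product $b^{-1}\cdot u_1\cdot u_2$ and unit $b$. Moreover,
\[
\Omega^e=\Omega,\qquad(\Omega^b)^{b'}=\Omega^{b'},\qquad(\sR.\Omega)^b=\sR.(\Omega^b).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (i) we may assume that $K$ is algebraically closed and that $P$ is the least common denominator of the components of $b^{-1}$. Put $d=\lfloor k/2\rfloor$.

\emph{Step 1: genus zero.} Let $I_n=\int_{\Mb_{0,n}}\Omega^b_{v;0,n}$. Lemma~\ref{transl} gives
\[
I_3(u_1,u_2,u_3)=\eta(b^{-1}\cdot u_1\cdot u_2,u_3),\qquad I_{n+1}(u,w)=\p_{b^{-1}\cdot w}I_n(u),
\]
where products and inverses are taken at $v$. If $c$ is the multiplication tensor, then $\p_w(b^{-1})=-b^{-1}\cdot(\p_wc)(b,b^{-1})$. By induction, $I_n$ is a polynomial in $b$ and $b^{-1}$, of degree at most $2n-5$ in $b^{-1}$. Put $v=0$. The integral of $\Omega^b_{0,n}$ over a stratum of dimension $d$, with valences $n_i$, has degree at most $\sum_i(2n_i-5)=\chi+d$ in $b^{-1}$. Since strata span the homology, (i) holds for $g=0$.

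\emph{Step 2: $V^+$ local and $g\ge1$.} Write $b=se-\nu$, with $\nu$ in the maximal ideal. Let $\ell$ be the least positive integer such that $\nu^\ell=0$ for all such $\nu$. Then $P=s^\ell$. Summing over the insertions of $(1-s)e$ by the dilaton equation, we get
\[
\Omega^b_{g,n}(u)=\sum_{m\ge0}\frac{s^{-\chi-m}}{m!}A_m,\qquad
A_m=\pi_*\bigl(\psi_{n+1}\cdots\psi_{n+m}\,\Omega_{g,n+m}(u,\nu,\dots,\nu)\bigr).
\]
Each $A_m$ is polynomial in $\nu$. It suffices to prove that, if $A_m$ has a non-zero component of degree $k$ for some $\nu$, then
\begin{equation}\label{goal}
m\le\ell d+(\ell-1)\chi .
\end{equation}
We may assume $m\ge1$, so that $\nu\ne0$ and $\ell\ge2$. Note that $d\le\dim\Mb_{g,n}=\chi+g-1$.

Suppose that $n\ge1$. The class $\psi_{n+1}\cdots\psi_{n+m}$ vanishes on each $D_I$, since the moduli space of the tail has dimension $|I|-2$. By Lemma~\ref{light}(b), its product with any class from $\Mb_{g,n}$ is a pull-back under $\rho$. By the projection formula, $\Omega_{g,n|m}(u|\nu,\dots,\nu)$ has a non-zero component of degree $k$. Then \eqref{count} and $d\le\chi+g-1$ give
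\[
m\le\ell d+(\ell-1)\chi+(\ell-2)(1-g),
\]
which implies \eqref{goal}. If $n=0$, we use $\Mb_{g,1|m-1}$ instead, with $\nu$ at the heavy point. Then \eqref{count} applies with $j=1$ and with $\chi+1$ in place of $\chi$. The last term above becomes $(\ell-2)(2-g)$, and \eqref{goal} follows because $g\ge2$.

\emph{Step 3: the general case.} For any CohFT $\Xi$ with unit $e$, Lemma~\ref{transl}(a) gives
\begin{equation}\label{commute}
(\sR.\Xi)^b=\sR\bigl(z(e-\sR^{-1}b)\,\Xi\bigr)=\sR(T'\,\Xi^b),\qquad T'=z\,(b-\sR^{-1}b)\in z^2V[[z]].
\end{equation}
We use induction on the number of local factors of $V^+$. If there is more than one, Theorem~\ref{split} gives $\Omega=\sR.\Xi$ with $\Xi=\Omega'\oplus\Omega''$. Then $\Xi^b$ is the direct sum of the transforms of $\Omega'$ and $\Omega''$, and $P$ is the product of their denominators. So (i) holds for $\Xi$.

The right-hand side of \eqref{commute} is a finite sum. Consider a term in which the vertex $i$ has $r_i$ insertions of $T'$, and in which $\Xi^b$ contributes degree $k_i$ there. Each insertion is linear in $b$ and raises the total degree by at least $2$. Hence $\sum_i(k_i+2r_i)\le k$. The power of $P$ needed to make the term polynomial is at most
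\[
\sum_i\bigl(\chi_i+r_i+\lfloor k_i/2\rfloor\bigr)\le\chi+d,
\]
where $\chi_i$ is computed without the insertions. This proves (i).

\emph{Step 4.} The variety $V^\times$ is irreducible, so an identity between regular functions holds on it once it holds formally at $e$. This applies to the axioms, by Lemma~\ref{transl}, and to \eqref{commute}. It also applies to each Taylor coefficient of the additivity in Lemma~\ref{transl}(a). Thus the Taylor series of $b'\mapsto\Omega^{b'}$ at any $b\in V^\times$ is the translation of $\Omega^b$ by $z(b-b')$. This says that $(\Omega^b)^{b'}=\Omega^{b'}$.
\end{proof}

\begin{remark}\label{domain}
Part (i) with $P=\det$ also holds when the classes have coefficients in an integral domain containing $\mathbb Q$. One applies the theorem over the field of fractions.
\end{remark}

\begin{example}[The exponent is optimal]
Let $V=K^2$ have orthonormal idempotents $e_1,e_2$, so that $P=b_1b_2$. Let $r$ exchange $e_1$ and $e_2$, and take $\Omega=\exp(rz).\omega$. In \eqref{commute}, a vertex at which all arguments are $e_1$ contributes $b_1^{-\chi_i-r_i}$. So in degree $2d$, a pole $b_1^{-\chi-d}$ of $\Omega^b_{g,n}(e_1,\dots,e_1)$ can come only from the graph with no edges and $d$ insertions of $T'=z^2rb+\cdots$. Its coefficient is
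\[
\frac{b_2^d}{d!}\,\pi_*\bigl(\psi_{n+1}^2\cdots\psi_{n+d}^2\bigr).
\]
This push-forward is $\kappa_1^d$ plus a non-negative combination of other $\kappa$-monomials. Such monomials have non-negative integrals, and $\kappa_1$ is ample. So the coefficient is non-zero for every $d\le3g-3+n$.
\end{example}

\section{Application I. Rationality of ancestor potentials}\label{secapp1}

Let $X$ be a smooth complex projective variety. Let $\bar{\mathcal F}^g_t$ be its genus $g$ ancestor potential at $t\in H^{\rm even}(X)$, written in the dilaton-shifted variables $q_0,q_1,\dots$. It is a formal series at the point $q_1=-e$, $q_i=0$ for $i\ne1$.

\begin{cor}\label{rational}
For every $X$ and all $g,n$ with $2g-2+n>0$,
\[
\frac{\p^n\bar{\mathcal F}^g_t}{\p q^{\alpha_1}_{i_1}\cdots\p q^{\alpha_n}_{i_n}}\bigg|_{q_i=0,\ i\ne1}
=\frac{\text{a polynomial in }q_1}{\det(-q_1*_t)^{\,5g-5+2n-(i_1+\cdots+i_n)}},
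\]
where $q_1$ is even and the determinant is taken on $H^{\rm even}(X)$. Thus the total ancestor potential is rational with discriminant $\det(-q_1*_t)$, in the sense of \cite[Definition 3.5]{CI}.
\end{cor}

\begin{proof}
Let $\Omega$ be the Gromov--Witten CohFT on the full cohomology of $X$. The left-hand side is the integral of $\psi_1^{i_1}\cdots\psi_n^{i_n}\,\Omega^b_{t;g,n}$ with $b=-q_1$. It involves only the component of degree $2d$, where $d=3g-3+n-\sum_ji_j$. Apply Theorem~\ref{main} and Remark~\ref{domain} over the ring of power series in $t$ and the Novikov variables.
\end{proof}

\section{Application II. Free energies and partition functions}\label{secapp2}

\subsection{Free energies in jet variables}

Let $K=\CC$ and $p\in M$. Put $\cO=\CC[[v-v(p)]]$, and now write $\Omega_v$ for the shift of $\Omega$ by $v-v(p)\in V^+$. We say that $\Omega$ is a CohFT \emph{over} $(M,p)$ if $V^+=T_pM$, and the metric and product of $\Omega_v$ on $V^+$ are the Taylor expansions of those of $M$. Determinants are taken on $V^+$, and superdeterminants on $V$.

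Suppose that $\Omega_v$ has a vacuum $\be(v;z)$. For $g\ge1$ put
\[
\A_g(v;\gamma)=\sum_{m\ge0}\frac1{m!}\int_{\Mb_{g,m}}\Omega_{v;g,m}\bigl(T(\psi_1),\dots,T(\psi_m)\bigr),\qquad T=z\,(\be-\gamma).
\]
The term with $(g,m)=(1,0)$ means the function $G(v)$ with $dG=\int_{\Mb_{1,1}}\Omega_{v;1,1}(dv)$. Identities in genus one are understood up to an additive constant. From \eqref{tft} and $\int_{\Mb_{1,m}}\psi_1\cdots\psi_m=(m-1)!/24$ one obtains the formula of \cite{DW},
\begin{equation}\label{genus1}
\A_1(v;\gamma)=G(v)-\tfrac1{24}\log\sdet(\gamma_0\,\cdot).
\end{equation}

Let $v_0=v,v_1,v_2,\dots$ be jet variables, and let $\p$ be the derivation with $\p v_k=v_{k+1}$. The \emph{genus $g$ free energy} of $\Omega$ is
\begin{equation}\label{jets}
F_g^\Omega(v,v_1,\dots,v_{3g-2})=\A_g(v;\gamma),\qquad\text{where }\ (v_1\cdot{}-z\p)\,\gamma=\be .
\end{equation}
The last equation determines $\gamma$ recursively, starting from $\gamma_0=v_1^{-1}$.

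For $\be=e$ this is the usual jet representation of the descendant potential. Indeed, put $\tilde\bt=\sum_mt_mz^m-ez$. At the topological solution $v=v(\bt)$, the series $[\Theta(v;1/z)\tilde\bt]_+$ has the form $-z\gamma$. The ancestor--descendant relation \cite{KM98,Gi} expresses the genus $g$ descendant potential as $\A_g(v;\gamma)$. Differentiating $[\Theta(v;1/z)\tilde\bt]_+=-z\gamma$ in the space variable gives the equation in \eqref{jets}.

A priori $F_g^\Omega$ is only a formal series in $v_1-e$. If $\Omega$ has a unit, then $\Omega_v^\gamma$ is the translation of $\Omega_v^{\gamma_0}$ by $z(\gamma_0-\gamma)$, which is a finite sum. By Theorem~\ref{main} its coefficients lie in
\[
\cO[\gamma_0,\det(\gamma_0\,\cdot)^{-1},\gamma_1,\gamma_2,\dots].
\]
As in Step 4 of that proof, Lemma~\ref{transl} remains valid for all $\gamma$ with $\gamma_0$ invertible. In particular,
\begin{equation}\label{regular}
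F_g^\Omega\in\cO[v_1,\det(v_1\,\cdot)^{-1},v_2,\dots,v_{3g-2}],\qquad g\ge2 .
\end{equation}

\subsection{Invariance of the free energies}

A \emph{Legendre field} is a vector field $B$ with $X\cdot\nabla_YB=Y\cdot\nabla_XB$ for all $X,Y$. Flat fields are examples. An invertible Legendre field defines a manifold $S_B(M)$ with flat coordinates given by $d\hat v=B\cdot dv$, metric $\eta$ and product $u\circ w=B^{-1}\cdot u\cdot w$ \cite{SS,LQZ}. Its unity has components $B$ and need not be flat.

Put $\beta(v;z)=\sum_{k\ge0}z^k\p_e^kB$. We have $dB=dv\cdot\p_eB$, and the product is constant along $e$. Hence
\begin{equation}\label{beta}
z\,d\beta=dv\cdot(\beta-B).
\end{equation}
Let $\p_B$ be the derivation that commutes with $\p$ and satisfies $\p_Bv=B\cdot v_1$.

\begin{theorem}\label{free}
Let $\Omega$ be a CohFT with unit over $(M,p)$, and let $B$ be a Legendre field invertible at $p$. Then $\hat\Omega=\Omega^{\beta(p)}$ is a CohFT over $(S_B(M),p)$, its shift has vacuum $\beta$, and for all $g\ge1$
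\[
F_g^\Omega(v,v_1,\dots,v_{3g-2})=F_g^{\hat\Omega}(\hat v,\hat v_1,\dots,\hat v_{3g-2}),\qquad\hat v_k=\p_B^k\hat v .
\]
If $B=b$ is flat, then $\hat\Omega=\Omega^b$.
\end{theorem}

\begin{proof}
Substitute $\gamma=\beta(v;z)$ in \eqref{var}. By \eqref{beta},
\[
d\,\Omega^{\beta}_{v;g,n}(u)=\pi_*\Omega^{\beta}_{v;g,n+1}(u,d\hat v).
\]
This system determines a Taylor series from its value at $p$, and it is satisfied by the shift of $\hat\Omega$. So $\hat\Omega_{\hat v}=\Omega_v^\beta$. By Lemma~\ref{transl}(b), this theory has the product $\circ$ and the vacuum $\beta$.

We next show that $\hat\A_g(\hat v;\gamma)=\A_g(v;\gamma)$. For $g\ge2$ this is the additivity of translations: the left-hand side is the expansion of the right-hand side at $\gamma_0=B$. For $g=1$, the computation in Lemma~\ref{transl}(c), with $dG$ supplying the unstable term, gives
\[
d\A_1=\int_{\Mb_{1,1}}\Omega^\gamma_{v;1,1}\bigl(dv\cdot\gamma(\psi)-\psi\,d\gamma(\psi)\bigr).
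\]
At $\gamma=\beta$ this reads $\hat G=\A_1(v;\beta)=G-\frac1{24}\log\sdet(B\,\cdot)$. Since $\gamma_0\,\circ=(B^{-1}\cdot\gamma_0)\,\cdot$, the claim follows from \eqref{genus1}.

It remains to check that \eqref{jets} gives the same $\gamma$ for both theories. Put
\[
\D=v_1\cdot{}-z\p,\qquad\D_B=(\p_Bv)\cdot{}-z\p_B .
\]
These operators commute, by the flatness of the Dubrovin connection. By \eqref{beta} we have $\D\beta=B\cdot v_1=\D_Be$. So $\D\gamma=e$ implies $\D(\D_B\gamma-\beta)=0$. The operator $\D$ is injective because $v_1$ is invertible, and hence $\D_B\gamma=\beta$. Finally, $\hat v_1=B\cdot\p_Bv$ gives $\D_B=\hat v_1\circ{}-z\p_B$. Thus $\D_B\gamma=\beta$ is the equation in \eqref{jets} for $\hat\Omega$.
\end{proof}

In the semisimple case, the transformation law for $G$ found in this proof goes back to Strachan \cite{St}.

\subsection{The partition function attached to $b$}

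Let $\Theta$ satisfy \eqref{calib}, and let $b$ be flat and invertible at $p$. Put $\tilde t_m=t_m-\delta_{m,1}b$. As in \cite[Section 7]{Y}, the equation
\begin{equation}\label{EL}
\sum_{m\ge0}\Theta_m(v)\,\tilde t_m=0,\qquad\Theta_0=I,
\end{equation}
defines a solution $v(\bt)$ of the principal hierarchy. It is a power series in $t_0-\hat v(p),t_1,t_2,\dots$ with constant term $v(p)$. Its genus zero free energy is
\[
\mathcal F_0=\frac12\sum_{i,j\ge0}\eta\bigl(\tilde t_i,W_{ij}(v(\bt))\,\tilde t_j\bigr),\qquad
\sum_{i,j\ge0}W_{ij}z^iw^j=\frac{\Theta^*(z)\Theta(w)-I}{z+w}.
\]
Let $\p_x$ be the derivative in $t_0$ along $e$. At the base point $\p_xv=b^{-1}$. By \eqref{regular} and \eqref{genus1} we may therefore define, for any CohFT $\Omega$ with unit over $(M,p)$,
\[
Z_b^\Omega(\bt;\epsilon)=\exp\Bigl(\epsilon^{-2}\mathcal F_0+\sum_{g\ge1}\epsilon^{2g-2}F_g^\Omega\bigl(v(\bt),\p_xv(\bt),\dots\bigr)\Bigr).
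\]
For $b=e$ this is the topological partition function $Z^\Omega_{\rm top}$. For $b=\p/\p v^\kappa$ it is the $\kappa$th partition function.

\begin{cor}\label{partition}
For every CohFT $\Omega$ with unit over $(M,p)$ and every flat $b$ invertible at $p$,
\[
Z_b^\Omega=Z^{\Omega^b}_{\rm top}
\]
up to a constant factor, where $S_b(M)$ is calibrated by $\hat\Theta=\Theta$.
\end{cor}

\begin{proof}
By Theorem~\ref{thmA}, equation \eqref{EL} also defines the topological solution of $S_b(M)$, and the two genus zero free energies agree. The space derivative for $S_b(M)$ is the derivative in $t_0$ along $b$. By the principal hierarchy, it sends $v(\bt)$ to $b\cdot\p_xv(\bt)$. So the two systems of jets are related as in Theorem~\ref{free}, which gives the equality in every genus $g\ge1$.
\end{proof}

\begin{remark}
Suppose that $\U$ has distinct eigenvalues at $p$ and that $b$ is an eigenvector of $\mu$. The free energies of \cite{DZ,Y} are those of Givental's theory $\sR.\omega$, where $\sR$ is determined by $\U$ and $\mu$. By Theorems~\ref{thmA} and~\ref{main}, $(\sR.\omega)^b=\sR.\omega^b$ is Givental's theory for $S_b(M)$. So Corollary~\ref{partition} contains \cite[Theorem 6]{Y}.
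\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} Arbarello, E., Cornalba, M.: Calculating cohomology groups of moduli spaces of curves via algebraic geometry. Publ. Math. IH\'ES {\bf 88} (1998), 97--127.

\bibitem{BJL} Balser, W., Jurkat, W. B., Lutz, D. A.: A general theory of invariants for meromorphic differential equations. I. Funkcial. Ekvac. {\bf 22} (1979), 197--221.

\bibitem{BD} Beilinson, A., Drinfeld, V.: {\it Chiral Algebras}. Amer. Math. Soc., Providence, RI, 2004.

\bibitem{CI} Coates, T., Iritani, H.: On the convergence of Gromov--Witten potentials and Givental's formula. Michigan Math. J. {\bf 64} (2015), 587--631. arXiv:1203.4193.

\bibitem{De2} Deligne, P.: Th\'eorie de Hodge, II. Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{De3} Deligne, P.: Th\'eorie de Hodge, III. Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{DW} Dijkgraaf, R., Witten, E.: Mean field theory, topological field theory, and multi-matrix models. Nucl. Phys. B {\bf 342} (1990), 486--522.

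\bibitem{Du96} Dubrovin, B.: Geometry of 2D topological field theories. Lecture Notes in Math. {\bf 1620}, 120--348. Springer, 1996.

\bibitem{Du99} Dubrovin, B.: Painlev\'e transcendents in two-dimensional topological field theory. In: The Painlev\'e Property, 287--412. Springer, 1999.

\bibitem{DZ} Dubrovin, B., Zhang, Y.: Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants. arXiv:math/0108160 (revised version, 2005).

\bibitem{Gi} Givental, A.: Gromov--Witten invariants and quantization of quadratic Hamiltonians. Mosc. Math. J. {\bf 1} (2001), 551--568.

\bibitem{GZ} Guo, S., Zhang, Q.: Cohomological field theory with vacuum and its Virasoro constraints. arXiv:2502.18895.

\bibitem{Har} Harer, J.: The virtual cohomological dimension of the mapping class group of an orientable surface. Invent. Math. {\bf 84} (1986), 157--176.

\bibitem{Has} Hassett, B.: Moduli spaces of weighted pointed stable curves. Adv. Math. {\bf 173} (2003), 316--352.

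\bibitem{HYZZ} Hinault, T., Yu, T. Y., Zhang, C., Zhang, S.: Decomposition and framing of F-bundles and applications to quantum cohomology. arXiv:2411.02266.

\bibitem{Ke} Keel, S.: Intersection theory of moduli space of stable $n$-pointed curves of genus zero. Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem{KM94} Kontsevich, M., Manin, Yu.: Gromov--Witten classes, quantum cohomology, and enumerative geometry. Comm. Math. Phys. {\bf 164} (1994), 525--562.

\bibitem{KM98} Kontsevich, M., Manin, Yu.: Relations between the correlators of the topological sigma-model coupled to gravity. Comm. Math. Phys. {\bf 196} (1998), 385--398.

\bibitem{LQZ} Liu, S.-Q., Qu, H., Zhang, Y.: Legendre transformations of a class of generalized Frobenius manifolds and the associated integrable hierarchies. arXiv:2411.15496.

\bibitem{LWZ} Liu, S.-Q., Wang, Z., Zhang, Y.: Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations. Comm. Math. Phys. {\bf 403} (2023), 1109--1152.

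\bibitem{LM} Losev, A., Manin, Yu.: Extended modular operad. In: Frobenius Manifolds, Aspects Math. {\bf E36}, 181--211. Vieweg, 2004.

\bibitem{PPZ} Pandharipande, R., Pixton, A., Zvonkine, D.: Relations on $\Mb_{g,n}$ via 3-spin structures. J. Amer. Math. Soc. {\bf 28} (2015), 279--309.

\bibitem{PZ} Pandharipande, R., Zvonkine, D.: Cohomological field theories with non-tautological classes. Ark. Mat. {\bf 57} (2019), 191--213.

\bibitem{PS} van der Put, M., Singer, M. F.: {\it Galois Theory of Linear Differential Equations}. Springer, 2003.

\bibitem{St} Strachan, I. A. B.: Symmetries and solutions of Getzler's equation for Coxeter and extended affine Weyl Frobenius manifolds. IMRN {\bf 2003}, 1035--1051.

\bibitem{SS} Strachan, I. A. B., Stedman, R.: Generalized Legendre transformations and symmetries of the WDVV equations. J. Phys. A {\bf 50} (2017), 095202.

\bibitem{Te} Teleman, C.: The structure of 2D semi-simple field theories. Invent. Math. {\bf 188} (2012), 525--588.

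\bibitem{To} Tosteson, P.: Stability in the homology of Deligne--Mumford compactifications. Compos. Math. {\bf 157} (2021), 2635--2656.

\bibitem{Y} Yang, D.: Analytic theory of Legendre-type transformations for a Frobenius manifold. arXiv:2311.04200.

\end{thebibliography}
\end{document}
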